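\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Vect}{\mathrm{Vec}}

\begin{document}

\title{The module categories of the near-group fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a near-group fusion category of type $\Z/n+n$ has exactly one
indecomposable module category for each divisor of $n$, and we list its
division algebras and Morita duals. More generally, we treat type $G+|G|$
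whenever the Sylow $2$-subgroup of $G$ is generated by two elements, except
for some noncyclic groups of order $12$, $32$ and $64$. Every indecomposable
module category comes from a twisted group algebra or, when $|G|$ is a square,
from an algebra $1+\xi$ like the one which defines the Haagerup subfactor. We
prove the same dichotomy for all Haagerup--Izumi categories of odd order.
Unitarity is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The indecomposable module categories over a fusion category $\C$ determine
the fusion categories Morita equivalent to $\C$, the Lagrangian algebras in
its Drinfeld center and, in the unitary case, the subfactors with even part
$\C$. For the Haagerup, Asaeda--Haagerup and extended Haagerup categories,
classifying them turned up fusion categories which had not been seen before
\cite{GS1,GS2,GIS,GMPPS}. One would like to know what the same search produces
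for an infinite family.

A \emph{near-group category of type $G+n'$} has a group $G$ of invertible
objects and one further simple object $\rho$, with
$\rho^2=\sum_{g\in G}g+n'\rho$. The case $n'=0$ gives the Tambara--Yamagami
categories, whose module categories were found in \cite{MM}. We are concerned
with $n'=n:=|G|$, where $\rho$ has the irrational dimension
\[
d=\tfrac12\bigl(n+\sqrt{n^2+4n}\bigr).
\]
Examples for small groups were constructed by Izumi and by Evans and Gannon
\cite{I1,EG,I2}. Radchenko and Wheeler have now shown that such a category
exists for every abelian group generated by two elements \cite{RW}.

The centers of these categories are studied in \cite{I1,EG,SWY} and their
fusion modules in \cite{HR}, but to our knowledge their module categories
have not been classified for any infinite set of groups. The closest result
concerns the \emph{Haagerup--Izumi categories}, which have simple objects $g$
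and $g\rho$ for $g$ in an abelian group $G$, with $\rho g=g^{-1}\rho$ and
$\rho^2=1+\sum_g g\rho$. Extending the cases $n=3,5$ of \cite{GS1}, Gannon,
Schopieray and Yadav \cite{GSY} proved that such a category has $\tau(n)+1$
indecomposable module categories, where $\tau$ counts divisors. They assume
that $G$ is cyclic of odd order $n$, that the associator is trivial on $G$,
that the category is unitary, and that $1+\rho$ is a Q-system.

In both families there are two natural sources of module categories. We call
a module category \emph{standard} if it comes from a twisted group algebra
$a$ of a subgroup of $G$. We say that it has \emph{Haagerup type} if it comes
from a division algebra $1+\xi$ in the category of bimodules over such an
$a$, where $\xi$ is simple of dimension $\delta$ and
$\operatorname{FPdim}\C=n(1+\delta^2)$. For a near-group category the
standard module categories are indexed by the pairs $(H,\psi)$ with $H\le G$
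and $\psi\in H^2(H,\mathbb C^\times)$.

\begin{theorem}\label{cyclic}
A near-group category of type $\Z/n+n$ has exactly $\tau(n)$ indecomposable
module categories up to equivalence, and all of them are standard.
\end{theorem}

\begin{theorem}\label{main}
Let $\C$ be a near-group category of type $G+n$ with $n=|G|>1$. Assume that
the Sylow $2$-subgroup of $G$ is generated by two elements, and if it is not
cyclic assume that $n\ne12,32,64$.
\begin{enumerate}
\item[(a)] If $n$ is not a square, every indecomposable module category over
$\C$ is standard.
\item[(b)] If $n$ is a square, every indecomposable module category over $\C$
is standard or of Haagerup type.
\item[(c)] If the Sylow $2$-subgroup is cyclic, the nonstandard ones are in
bijection with the standard ones whose dual category contains a division
algebra $1+\xi$ as above. For odd $n$ there are none unless $G\cong Y\times Y$
for some group $Y$.
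\end{enumerate}
\end{theorem}

The method also removes all the assumptions of \cite{GSY} except that $|G|$
is odd.

\begin{theorem}\label{HI}
Let $\C$ be a Haagerup--Izumi category for an abelian group of odd order
$n\ge3$. Every indecomposable module category over $\C$ is standard or of
Haagerup type. The nonstandard ones are in bijection with the standard ones
whose dual category contains a division algebra $1+\xi$ as above.
\end{theorem}

The first assumption in Theorem \ref{main} holds in every example known to
us. For $n=12,32,64$ we find the dimensions of the possible extra algebras
(Remark \ref{exceptions}), but we do not decide whether they exist.

The fusion modules of $\C$ alone are not enough to prove these theorems. For
example, the ring $\Z/5+5$ has a fusion module of rank two on which $G$ acts
trivially and $\rho$ acts by
$\left(\begin{smallmatrix}1&3\\3&4\end{smallmatrix}\right)$, and by Theorem
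\ref{cyclic} it is never realized. We use the principle of multiplicative
compatibility of Grossman and Snyder \cite{GS2}: an unknown module category
can be composed with each known Morita equivalence, and all the resulting
products satisfy Frobenius reciprocity. For the standard Morita equivalences
this yields one quadratic identity, which says that certain multiplicities are
constant along group orbits except at a single point. One infinite family of
solutions remains to be excluded. For this we study virtual objects of small
norm in the dual category, in the manner of the exceptional characters of
\cite{BSW}.

In Section 2 we recall facts about bimodules and pointed categories. In
Section 3 we derive the quadratic identity and prove Theorem \ref{HI}. In
Section 4 we prove a divisibility property of equivariant objects. In Section
5 we prove Theorems \ref{cyclic} and \ref{main}. In Section 6 we list the
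Morita duals and division algebras in the cyclic case.

\section{Background}

All categories are semisimple and $\mathbb C$-linear, and $\dim$ means
Frobenius--Perron dimension. Our general reference is \cite{EGNO}. We omit
tensor product signs and write $(x,y)=\dim\operatorname{Hom}(x,y)$, extended
bilinearly, and $\|x\|^2=(x,x)$. The symbol $[S]$ is $1$ if the statement $S$
holds and $0$ otherwise.

\subsection{Bimodules}

A \emph{division algebra} in a fusion category $\C$ is a separable algebra $a$
with $(1,a)=1$. The internal end of a simple object of an indecomposable
module category is a division algebra, and its modules recover the module
category \cite{O1}. We write $\C_{ab}$ for the category of $a$--$b$ bimodules,
and use the index $0$ for the trivial algebra.

These categories form a rigid $2$-category. Writing $\bar x$ for the dual, we
have Frobenius reciprocity:
\[
(xy,w)=(x,w\bar y)=(y,\bar xw).
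\]
There is a positive dimension function on all the $\C_{ab}$ which is additive,
multiplicative and invariant under duality. The squares of the dimensions of
the simple objects of each $\C_{ab}$ add up to $\dim\C$. See
\cite[Sections 2 and 5]{GS2} and \cite{ENO}.

\subsection{Pointed categories with pointed center}\label{pointed}

Let $\cP$ be a pointed fusion category of dimension $n$ whose center is
pointed. The simple objects of the center form an abelian group $E$ of order
$n^2$ with a nondegenerate quadratic form. We write $E$ additively. We need
the following facts; see \cite[Sections 5 and 10]{ENO} and
\cite[Section 4]{DMNO}.

\begin{enumerate}
\item[(P1)] Morita classes of division algebras $a$ in $\cP$ correspond
bijectively to Lagrangian subgroups $\Lambda_a\subset E$, that is, to
isotropic subgroups of order $n$. The category $\cP_{aa}$ is pointed, with
group $G_a=E/\Lambda_a$.
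\item[(P2)] An invertible $\cP$-bimodule category $\X$ determines an isometry
$\theta$ of $E$ such that $zx\cong x\,\theta(z)$ for $z\in E$ and $x$ in the
category $\X_{ab}$ of $a$--$b$ bimodules in $\X$. The opposite category gives
$\theta^{-1}$, and $\X=\cP$ gives the identity.
\item[(P3)] The group $E$ acts transitively on $\Irr\X_{ab}$, with stabilizer
$\Lambda_a+\theta\Lambda_b$ when $\theta^2=1$. Thus $\X_{ab}$ has
$|\Lambda_a\cap\theta\Lambda_b|$ simple objects.
\end{enumerate}
If $\cP=\Vect_G$ with $G$ abelian, the Morita classes in (P1) also correspond
to the pairs $(H,\psi)$ \cite{O2}.

\section{The combinatorics of module categories}

In this section $\cP\subset\C$ is a pointed fusion subcategory with group $G$
of order $n$, and $\C=\cP\oplus\X$. We assume that $G$ acts transitively on
$\Irr\X$ by left multiplication (and so, by duality, by right multiplication),
and that
\[
q=\delta^2=\dim(\C)/n-1
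\]
is irrational. For a near-group category of type $G+n$ we have
$q=d^2/n=1+d$. For a Haagerup--Izumi category we have $\delta=\dim\rho$ and
$q=1+n\delta$.

\subsection{The two orbits}

\begin{lemma}\label{two}
The group $G$ has exactly two orbits on the simple objects of any
indecomposable $\C$-module category $\M$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the simple objects of $\X$, and let $V$ be the
space of $G$-invariants in $K(\M)\otimes\mathbb Q$. Since $\sigma^2$ is a
combination of $\sigma$ and $\sum_gg$, the operator $\sigma$ satisfies a
rational quadratic equation on $V$. This equation has the irrational root
$\dim\sigma$, which is therefore an eigenvalue of multiplicity
$\frac12\dim V$. By transitivity, all simple objects of $\X$ act on $V$ in the
same way. So an eigenvector for this eigenvalue is a Frobenius--Perron vector
of $\M$, and is unique up to a scalar.
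\end{proof}

\begin{lemma}\label{admissible}
For a near-group category of type $G+n$, and for a Haagerup--Izumi category
of odd order, the center of $\cP$ is pointed and the $\cP$-bimodule category
$\X$ is invertible.
\end{lemma}

\begin{proof}
In the near-group case $\X$ has rank one. We may therefore identify $\cP$ with
$\Vect_G$ so that $\X$ is the standard right module category $\Vect$. Left
multiplication by $g$ is a right module autoequivalence of $\X$, so is given
by a character $\chi_g$ of $G$. The right $\mathbb C[G]$-modules in $\X$ form
the category $\operatorname{Rep}G$, on which $g$ acts by tensoring with
$\chi_g$. By Lemma \ref{two}, applied to the right $\mathbb C[G]$-modules in
$\C$, this action is transitive on simple objects. Hence $G$ is abelian and
$g\mapsto\chi_g$ is an isomorphism, which proves both claims. (For unitary
categories these facts are in \cite{I2}.)

In the Haagerup--Izumi case $G$ acts freely on both sides of $\Irr\X$. So $\X$
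is the invertible bimodule category of a tensor autoequivalence of
$\cP=\Vect_G^\omega$ which inverts $G$. The alternating trilinear form
attached to $\omega$ thus equals its own inverse, and is trivial because $n$
is odd. This is the condition for the center to be pointed \cite{MN}.
\end{proof}

From now on $\C$ belongs to one of these two families. Duality identifies $\X$
with its opposite, so $\theta^2=1$. Put
\[
\Phi=\ker(1-\theta),\qquad \Psi=(1-\theta)E=\Phi^\perp,\qquad
\ell_a=|\Psi:\Psi\cap\Lambda_a|.
\]
Note that $\theta=-1$ on $\Psi$. For division algebras $a,b$ in $\cP$ we have
$\C_{ab}=\cP_{ab}\oplus\X_{ab}$, and by (P3) the simple objects of $\X_{ab}$
have dimension
\begin{equation}\label{dimx}
\delta\sqrt{n/|\Lambda_a\cap\theta\Lambda_b|}.
\end{equation}
For $x\in\X_{aa}$ we have $zx\bar z\cong(z-\theta z)x$. So the orbits of $G_a$
on $\Irr\X_{aa}$ under conjugation are the $\Psi$-orbits. We use the same
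symbol for an orbit and for the sum of its members.

\subsection{The compatibility identity}

Let $\M$ be an indecomposable module category. We fix a division algebra
representing it, and denote this algebra by the index $\M$. Choose a simple
object in each of the two orbits, and let $a_1,a_2$ be their internal ends
relative to $\cP$. We abbreviate these indices to $1,2$. The chosen objects
are naturally simple objects $m_i\in\C_{i\M}$, and by the definition of $a_i$,
\[
m_i\bar m_j=[i=j]\,1+T_{ij},\qquad T_{ij}\in\X_{ij},\qquad
T_{ji}=\bar T_{ij}.
\]

\begin{lemma}\label{basis}
For any division algebra $a$ in $\cP$, the objects $pm_j$ with $j=1,2$ and
$p\in\Irr\cP_{aj}$ are the simple objects of $\C_{a\M}$, without repetition.
Moreover
\begin{equation}\label{trace}
\dim T_{11}+\dim T_{22}=q-1.
\end{equation}
\end{lemma}

\begin{proof}
We have $(pm_j,p'm_{j'})=(\bar p'p,m_{j'}\bar m_j)=[j=j',\,p=p']$. Every simple
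object of $\C_{a\M}$ is a summand of the free $a$-module on a $G$-translate of
one of the two chosen objects, so the list is complete. Summing the squares of
the dimensions gives $n(1+\dim T_{11})+n(1+\dim T_{22})=n(1+q)$.
\end{proof}

We always number the orbits so that $\dim T_{11}\le\dim T_{22}$. Then $\M$ is
standard if and only if $T_{11}=0$. In that case the first orbit, as a
$\cP$-module category, determines $\Lambda_1$. So the standard module
categories correspond bijectively to the Lagrangian subgroups of $E$.

\begin{proposition}\label{identity}
Fix $i$. Choose $a$ with $\Lambda_a=\theta\Lambda_i$ and a simple object
$x\in\X_{ia}$. Then $x\bar x=1+W$, where $W\in\X_{ii}$ is $\Psi$-invariant,
and for all $z\in E$,
\begin{equation}\label{star}
(zT_{i1},T_{i1})+(zT_{i2},T_{i2})=[z\in\Lambda_i]+(zT_{ii},W).
\end{equation}
\end{proposition}

\begin{proof}
By (P3), the groups $G_i$ and $G_a$ act freely on $\Irr\X_{ia}$. So the unit
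is the only summand of $x\bar x$ in $\cP_{ii}$, and the only summand of
$\bar xx$ in $\cP_{aa}$. From
$zx\bar x\cong x\,\theta(z)\,\bar x\cong x\bar xz$ we see that $W$ is invariant
under conjugation, that is, under $\Psi$.

For simple $p,p'\in\cP_{aj}$ we have $(xp,xp')=(\bar xx,p'\bar p)=[p=p']$. By
transitivity, $p\mapsto xp$ is a bijection $\Irr\cP_{aj}\to\Irr\X_{ij}$.
Frobenius reciprocity gives $(\bar xzm_i,pm_j)=(zT_{ij},xp)$. Thus by Lemma
\ref{basis} the left side of \eqref{star} equals $(\bar xzm_i,\bar xm_i)$.
This equals $(zm_i\bar m_i,x\bar x)$, which is the right side.
\end{proof}

\begin{proposition}\label{point}
If $\ell_i>1$, there is exactly one $j$ such that $T_{ij}$ is not
$\Psi$-invariant. For this $j$ we have $\theta\Lambda_j=\Lambda_i$ and
$T_{ij}=U\pm\xi$, where $\xi$ is simple and $U$ is a sum of $\Psi$-orbits. In
particular $\dim T_{ij}=(u\ell_i\pm1)\delta$ for an integer $u\ge0$.
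\end{proposition}

\begin{proof}
Regard $T=(T_{i1},T_{i2})$ as an integer-valued function on
$\Irr\X_{i1}\sqcup\Irr\X_{i2}$. Let $T^\circ$ be $T$ minus its average over
$\Psi$. The last term of \eqref{star} is constant on cosets of $\Psi$, so
\begin{equation}\label{variance}
(zT^\circ,T^\circ)=[z\in\Lambda_i]-\ell_i^{-1}[z\in\Lambda_i+\Psi].
\end{equation}
In particular $\|T^\circ\|^2=1-1/\ell_i<1$. The contribution of a $\Psi$-orbit
$O$ to this norm is
\[
\frac1{|O|}\sum_{\{y,y'\}\subset O}\bigl(T(y)-T(y')\bigr)^2 .
\]
If $T$ is not constant on $O$, at least $|O|-1$ terms are nonzero, so the
contribution is at least $1-1/|O|\ge\frac12$. It equals $1-1/|O|$ only when
$T|_O$ differs from a constant at one point, and there by $\pm1$.

Hence $T$ is nonconstant on exactly one orbit $O$, say in $\Irr\X_{ij}$. The
stabilizer $\Lambda_i+\theta\Lambda_j$ of its points fixes $T^\circ$, and so
equals $\Lambda_i$ by \eqref{variance}. Therefore
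$\theta\Lambda_j=\Lambda_i$, and every $\Psi$-orbit in $\Irr\X_{ij}$ has
$\ell_i$ points, each of dimension $\delta$. So we are in the case of
equality.
\end{proof}

\subsection{The Haagerup--Izumi categories}

We need the usual uniqueness argument for $3$-supertransitive algebras
(compare \cite{GS1}).

\begin{lemma}\label{unique}
If $\xi$ is simple and not invertible and $(\xi^2,\xi)=1$, then $1+\xi$ has at
most one division algebra structure up to isomorphism.
\end{lemma}

\begin{proof}
The multiplication is given by a nonzero map $\xi^2\to1$ and a map
$\xi^2\to\xi$, hence by scalars $\lambda\ne0$ and $\mu$. Associativity in
$\operatorname{Hom}(\xi^3,\xi)$ reads $\lambda v=\mu^2v'$ for fixed vectors
$v,v'$. Here $v$ is the difference of the two ways of pairing adjacent copies
of $\xi$, and it is nonzero since $\xi$ is not invertible. So $\mu\ne0$ and
$\lambda/\mu^2$ is determined. Rescaling $\xi$ makes $\mu=1$.
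\end{proof}

\begin{proof}[Proof of Theorem \ref{HI}]
The involution $\theta$ acts as $-1$ on $G=E/\Lambda_0$, and hence on its dual
group $\Lambda_0$. Since $|E|$ is odd, $\theta=-1$ and $\Psi=E$. So each
$\Irr\X_{aa}$ is a single $\Psi$-orbit of $n$ objects of dimension $\delta$.
The object $W$ of Proposition \ref{identity} has dimension $q-1=n\delta$, so
it is their sum.

By \eqref{trace}, $T_{11}$ has at most $n/2$ simple summands. By Proposition
\ref{point} their number is $0$ or $\pm1$ modulo $n$. So $T_{11}$ is zero or a
simple object $\xi$, and $\M$ is standard or of Haagerup type.

In the second case $\dim T_{11}<\dim T_{22}$, so $\M$ determines $\Lambda_1$.
Conversely $\Lambda_1$ determines $\M$: all choices of $\xi$ are conjugate,
conjugate algebras are Morita equivalent, and Lemma \ref{unique} applies
because $\xi^2=\xi\bar\xi=1+W$. Finally, any division algebra $1+\xi$ in
$\C_{aa}$ with $\xi\in\Irr\X_{aa}$ gives a module category with $a_1=a$ and
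$T_{11}=\xi$.
\end{proof}

\section{Equivariant objects}

From now on $\C$ is a near-group category of type $G+n$. Let $a$ be a division
algebra in $\cP$ and let $S\le G_a$. We call $V\in\C_{aa}$
\emph{$S$-equivariant} if there are isomorphisms $sV\to Vs$, for $s\in S$,
which are compatible with products in $S$. This is the same as an equivariant
structure for the conjugation action of $S$.

\begin{lemma}\label{equivariant}
Let $y\in\C_{ab}$ be simple, where $b$ is any division algebra in $\C$.
Suppose that for each $s\in S$ there is an invertible $\alpha_s\in\C_{bb}$,
unique up to isomorphism, with $sy\cong y\alpha_s$. Then $y\bar y$ is
$S$-equivariant.
\end{lemma}

\begin{proof}
Choose an isomorphism $f_s\colon sy\to y\alpha_s$. The mate of $f_s^{-1}$ is an
isomorphism $\alpha_s\bar y\to\bar ys$. The composite
$sy\bar y\to y\alpha_s\bar y\to y\bar ys$ does not depend on the choice of
$\alpha_s$ or $f_s$, since $f_s$ is unique up to a scalar. For the product
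$ss'$ we may choose $\alpha_s\alpha_{s'}$ and the composite of $f_{s'}$ and
$f_s$. This gives the compatibility.
\end{proof}

\begin{lemma}\label{divisible}
If $V\in\X_{aa}$ is $S$-equivariant, then $|G_a:S|\dim V\in d\,\Z$.
\end{lemma}

\begin{proof}
Replacing $V$ by the induced object $\bigoplus_{g\in G_a/S}gV\bar g$, we may
assume that $S=G_a$. Let $p\in\cP_{0a}$ be simple. The equivariant structure
is a half-braiding of $V$ with $\cP_{aa}$, so the map
$pV\bar pp\to p\bar ppV\to pV$ makes $pV$ a right module over the algebra
$\bar pp$. Every right $\bar pp$-module in $\C_{0a}$ has the form $V'p$ with
$V'\in\C$. Here $V'$ lies in $\X$, so it is a multiple of $\rho$, and
$\dim V=\dim V'$.
\end{proof}

\begin{corollary}\label{invariant}
Suppose that $\theta\Lambda_a=\Lambda_a$. Then $n=N^2$ with $N=r_a\ell_a$ for
an integer $r_a$, and there is a $\Psi$-orbit $\Omega_a$ such that
$x\bar x=1+r_a\Omega_a$ for all $x\in\Irr\X_{aa}$. The category $\C_{aa}$ is
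graded by $E/(\Lambda_a+\Psi)$, with $z$ and $z\Omega_a$ in degree $z$.
\end{corollary}

\begin{proof}
Write $x\bar x=1+W$. Since $W$ is invariant under conjugation, it does not
depend on $x$. By Lemma \ref{equivariant} it is $G_a$-equivariant, and hence
so is its part on each $\Psi$-orbit. But $\dim W=q-1=d$, so by Lemma
\ref{divisible} only one orbit occurs. Comparing dimensions gives
$r_a\ell_a\delta=d=\sqrt n\,\delta$. The orbit $\Omega_a$ is self-dual, so the
product of two of its members is a $\Psi$-translate of $1+r_a\Omega_a$. This
gives the grading.
\end{proof}

\section{Module categories over the near-group categories}

\subsection{Reduction to three cases}

Since $\X$ has rank one, (P3) gives $E=\Lambda_0\oplus\theta\Lambda_0$. Thus
$\Phi$ and $\Psi$ are the diagonal and the antidiagonal. Both are isomorphic
to $G$, and $\Phi\cap\Psi$ is isomorphic to the $2$-torsion subgroup of $G$.
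Put $k_a=|\Lambda_a\cap\Phi\cap\Psi|$. We assume from now on that the Sylow
$2$-subgroup of $G$ is generated by two elements. Then $k_a$ divides $4$, and
$k_a\le2$ if that subgroup is cyclic.

\begin{lemma}\label{numerics}
The integer $n$ divides $k_a\ell_a^2$. Every $\Psi$-orbit in $\Irr\X_{aa}$ has
total dimension at least $d/\sqrt{k_a}$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_a$ and $K=\Lambda\cap\Phi$. The group
$\Lambda\cap\Psi=(\Lambda+\Phi)^\perp$ has order $|K|$, so $\ell_a=n/|K|$. The
subgroup $K+(\Lambda\cap\Psi)$ of $\Lambda\cap\theta\Lambda$ has order
$|K|^2/k_a$. This order divides $n$, which is the first claim.

Since $(\Psi+\Lambda+\theta\Lambda)^\perp=K$, a $\Psi$-orbit has
$|\Lambda\cap\theta\Lambda|/|K|$ points. By \eqref{dimx} its dimension is
$d\sqrt{|\Lambda\cap\theta\Lambda|}/|K|\ge d/\sqrt{k_a}$.
\end{proof}

In the situation of Corollary \ref{invariant} it follows that $r_a^2$ divides
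$k_a$.

\begin{proposition}\label{cases}
If $\M$ is not standard, then one of the following holds, where $\ell=\ell_1$.
\begin{enumerate}
\item[(i)] $\theta\Lambda_1=\Lambda_1$, $n$ is a square, and $T_{11}$ is
simple.
\item[(ii)] $k_1=4$, $\dim T_{11}=d/2$, and $n=12$ or $32$.
\item[(iii)] $k_1=4$, $\theta\Lambda_1=\Lambda_1$, $n=4\ell^2$ with $\ell\ge3$,
and $T_{11}$ is a $\Psi$-orbit with one point removed.
\end{enumerate}
\end{proposition}

\begin{proof}
As an object of $\C$, the bimodule $T_{11}$ is a multiple of $\rho$. So
$\dim T_{11}=td$ with $t$ rational, and $0<t\le\frac12$ by \eqref{trace}.
Using $q=1+d=d^2/n$, we get
\[
(\dim T_{12})^2=(1+td)\bigl(1+(1-t)d\bigr)=\delta^2\bigl(1+t(1-t)n\bigr).
\]

If $\ell=1$, then $\Lambda_1=\Psi$ is $\theta$-invariant and $n\le4$. So
$T_{11}$ has $t\sqrt n\le1$ simple summands, and (i) holds by Corollary
\ref{invariant}. Now let $\ell>1$, and let $j$ be given by Proposition
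\ref{point} for $i=1$.

Suppose that $j=2$. Then $T_{11}$ is nonzero and $\Psi$-invariant, so Lemma
\ref{numerics} forces $t=\frac12$ and $k_1=4$. Hence $(u\ell\pm1)^2=1+n/4$,
and
\[
0<u\ell(u\ell\pm2)=n/4\le\ell^2 .
\]
This requires the minus sign and $u=1$. Then $n=4\ell(\ell-2)$ divides
$4\ell^2$, so $\ell=3$ or $4$. This is (ii).

Suppose that $j=1$. Then $\theta\Lambda_1=\Lambda_1$ and $\sqrt n=r_1\ell$ with
$r_1\le2$. The number of simple summands of $T_{11}$ is
$u\ell\pm1=tr_1\ell\le r_1\ell/2$. Either this number is $1$, which is (i), or
it is $\ell-1$ with $\ell\ge3$ and $r_1=2$, which is (iii).
\end{proof}

\subsection{Eliminating the third case}

\begin{proposition}\label{third}
In case \textup{(iii)} we have $\ell=4$, and so $n=64$.
\end{proposition}

\begin{proof}
Assume (iii) with $\ell\ne4$. We will find so many invertible objects in the
dual category $\D=\C_{\M\M}$ that Lemma \ref{divisible} fails.

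\emph{Step 1: the objects $T_{ij}$.}
At $z=0$, equation \eqref{star} reads
$\ell-1+\|T_{12}\|^2=1+2(T_{11},\Omega_1)$. The left side exceeds $1$, so the
orbit in (iii) is $\Omega_1$. Thus
\[
T_{11}=\Omega_1-\xi_1,\qquad \|T_{12}\|^2=\ell .
\]
By Proposition \ref{point}, $T_{12}$ is $\Psi$-invariant, and hence so is
$T_{21}$. By Lemma \ref{numerics}, $\ell$ divides $\ell_2$. So Proposition
\ref{point} applies with $i=j=2$, and $\ell_2$ divides $2\ell$ by Corollary
\ref{invariant}. By \eqref{trace}, $T_{22}$ has $\ell+1=u\ell_2\pm1$ simple
summands. As $\ell\ge3$, we conclude that $\ell_2=\ell$ and
$T_{22}=\Omega+\xi_2$ for a $\Psi$-orbit $\Omega$ and a simple object $\xi_2$.

\emph{Step 2: inner products in $\D$.}
For $z\in E$ put $\eta_i(z)=\bar m_izm_i\in\D$. This depends only on $z$
modulo $\Lambda_i$. By Frobenius reciprocity,
\begin{equation}\label{gram0}
(\eta_i(z),\eta_j(z'))=[i=j,\ z-z'\in\Lambda_i]+(\theta(z)T_{ji},z'T_{ji}).
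\end{equation}

Let $L=\Lambda_1+\Psi$. The algebra $m_1\bar m_1$ has degree zero in the
$E/L$-grading of $\C_{11}$. So its simple modules and bimodules are
homogeneous, and $\D$ is graded by giving $V$ the degree of $m_1V\bar m_1$. For
simple $p\in\cP_{1i}$, the object $y=pm_i$ is simple, so $y\bar m_1$ is
homogeneous. Hence $\bar yzy$ has degree $z$, and so does its summand
$\eta_i(z)$.

It follows that $\Lambda_2\subset L$, and comparing orders gives
$\Lambda_2+\Psi=L$. If $z\xi_2\in\Omega$, then $(\eta_2(0),\eta_2(z))\ne0$ by
\eqref{gram0}, so $z\in L$. Hence $\xi_2\in\Omega$.

Put $\varepsilon_1=-1$ and $\varepsilon_2=1$. For $z-z'\in L$, equation
\eqref{gram0} now becomes
\begin{equation}\label{gram}
(\eta_i(z),\eta_j(z'))=\ell+\varepsilon_i+\varepsilon_j
+[i=j]\bigl([z-z'\in\Lambda_i]+[\theta z-z'\in\Lambda_i]\bigr).
\end{equation}

\emph{Step 3: an orthogonal system.}
Fix $s\in E$ with $\theta s-s\in\Lambda_1$, and let $\gamma=s+L$. In
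$K(\D)\otimes\mathbb R$ define
\[
R=\frac12\sum_{z\in\gamma/\Lambda_2}\eta_2(z)
-\frac12\sum_{z\in\gamma/\Lambda_1}\eta_1(z),\qquad
c_i(z)=\eta_i(z)-R\quad(z\in\gamma).
\]
Each sum has $\ell$ terms. From \eqref{gram} we get
$(\eta_i(z),R)=\ell+\varepsilon_i$ and $\|R\|^2=\ell$. Also
$\dim\eta_i(z)=1+(\ell+\varepsilon_i)\delta$ and $\dim R=\ell\delta$. Therefore
\begin{gather*}
(c_i(z),c_j(z'))=[i=j]\bigl([z-z'\in\Lambda_i]+[\theta z-z'\in\Lambda_i]\bigr),\\
(c_i(z),R)=\varepsilon_i,\qquad \dim c_i(z)=1+\varepsilon_i\delta,
\end{gather*}
and
\begin{equation}\label{R}
2R=\sum_{z\in\gamma/\Lambda_2}c_2(z)-\sum_{z\in\gamma/\Lambda_1}c_1(z).
\end{equation}
Thus $c_i(\theta z)=c_i(z)$, and the distinct vectors $c_i(z)$ form an
orthogonal system with two families, $i=1,2$. A free orbit of $\theta$ on
$\gamma/\Lambda_i$ gives a unit vector, which occurs twice in \eqref{R}. A
fixed point gives a vector of squared norm $2$, which occurs once. One such
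vector is $c=c_1(s)$. All the vectors are congruent to $R$ modulo $K(\D)$, and
$2R\in K(\D)$.

The set $\gamma/\Lambda_i$ is a torsor over $\Psi/(\Psi\cap\Lambda_i)$, a
quotient of $G$ of order $\ell$ on which $\theta=-1$. So it has exactly one
fixed point if $\ell$ is odd, and at most $\gcd(4,\ell)$ in general.

\emph{Step 4: there is a vector $c'$ of squared norm $2$ in the second family
such that $\frac12(c+c')\in K(\D)$.}
If $\ell$ is odd, let $c'$ come from the fixed point of $\gamma/\Lambda_2$. The
two families have equally many unit vectors, so \eqref{R} gives
$c'-c\equiv2R$ modulo $2K(\D)$. Hence $c+c'\equiv2(c+R)\equiv0$.

If $\ell$ is even, then $\ell\ge6$, and each family has at least two unit
vectors. We claim that $R\in K(\D)$. Otherwise, let $J\ne\emptyset$ be the set
of simple objects whose coefficient in $R$ is not an integer. A unit vector
congruent to $R$ has four coefficients $\pm\frac12$ and no other nonzero
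coefficient. So $|J|=4$, and four of our unit vectors span $\mathbb R^J$. But
$c$ is orthogonal to them and does not vanish on $J$. This proves the claim.

Now $c=\pm V\pm V'$ for distinct simple objects $V,V'$. The coefficient of $V$
in $2R$ is even, so by \eqref{R} another vector $c'$ of squared norm $2$
involves $V$. By orthogonality, $\frac12(c+c')$ and $\frac12(c-c')$ are simple
objects up to sign. In particular $\dim c\ne\dim c'$, so $c'$ lies in the
second family.

\emph{Step 5: the contradiction.}
The element $\alpha=\frac12(c+c')$ of $K(\D)$ has norm $1$ and dimension $1$,
so it is an invertible object. Since $(\eta_1(s),\alpha)=(c+R,\alpha)=1$, we
have $sm_1\cong m_1\alpha$.

This property determines $\alpha$. Indeed, the invertible objects of $\D$
which fix $m_1$ form a subalgebra $A$ of $\bar m_1m_1$. The summand
$m_1\otimes_A\bar m_1$ of $m_1\bar m_1$ has dimension
$(1+(\ell-1)\delta)/\dim A$. This number lies in $\Z+\Z\delta$ and $\delta$ is
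irrational, so $\dim A=1$.

Let $S$ be the subgroup of $G_1$ fixed by $\theta$. Its index is
$|(1-\theta)G_1|=\ell$. By Lemma \ref{equivariant}, $m_1\bar m_1$ is
$S$-equivariant. Conjugation by $S$ fixes each simple object of $\X_{11}$, and
$T_{11}$ is multiplicity free. So each simple summand of $T_{11}$ is
$S$-equivariant. Lemma \ref{divisible} now says that $\ell\delta=d/2$ is a
multiple of $d$, which is false.
\end{proof}

\subsection{Module categories of Haagerup type}

\begin{proof}[Proof of Theorems \ref{cyclic} and \ref{main}]
Parts (a) and (b) of Theorem \ref{main} follow from Propositions \ref{cases}
and \ref{third}.

Now let the Sylow $2$-subgroup of $G$ be cyclic, and let $\M$ be nonstandard.
Then case (i) holds, so $T_{11}=\xi$ is simple and $n=N^2$. We have $r_1=1$
and $\ell_1=N$, and $N\ge2$ because $\delta\le d/2$. At $z=0$, equation
\eqref{star} reads $\|T_{12}\|^2=(\xi,\Omega_1)$. As $T_{12}\ne0$, we see that
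$\xi\in\Omega_1$ and that $T_{12}$ is simple.

By Proposition \ref{point}, $T_{12}$ is $\Psi$-invariant. Since
$\ell_2^2\ge n/2>1$, the same proposition with $i=2$ gives
$\theta\Lambda_2=\Lambda_2$. The stabilizer of $T_{12}$ is therefore
$\Lambda_1+\Lambda_2$, and
\begin{equation}\label{span}
\Psi\subset\Lambda_1+\Lambda_2 .
\end{equation}
As $\ell_1>1$, the subgroups $\Lambda_1$ and $\Lambda_2$ are distinct
$\theta$-invariant Lagrangians.

If $G$ is cyclic, then $E$ has $\tau(n)$ Lagrangian subgroups, namely
\begin{equation}\label{lagrangians}
\Lambda(h)=h\Lambda_0\oplus\tfrac nh\,\theta\Lambda_0\qquad(h\mid n).
\end{equation}
Since $\theta\Lambda(h)=\Lambda(n/h)$, at most one of them is
$\theta$-invariant. So there is no nonstandard $\M$, which proves Theorem
\ref{cyclic}.

It remains to prove (c). The case $N=2$ has $G=\Z/4$ and has just been
excluded. So $N\ge3$ and $\dim T_{11}<\dim T_{22}$. Thus $\M$ determines
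$\Lambda_1$. Conversely $\Lambda_1$ determines $\M$, since the members of
$\Omega_1$ are conjugate and Lemma \ref{unique} applies to
$\xi^2=1+\Omega_1$. Any division algebra $1+\xi$ in $\C_{aa}$ with $\xi$ simple
of dimension $\delta$ gives a module category with $a_i=a$ and $T_{ii}=\xi$
for some $i$. By \eqref{dimx} and Corollary \ref{invariant}, $n$ is then a
square, so $\delta\le d/2$ and we may take $i=1$. This gives the bijection.

Finally, if $n$ is odd then $E=\Phi\oplus\Psi$, and each $\Lambda_i$ splits
accordingly. By \eqref{span}, the nondegenerate group $\Psi\cong G$ is the sum
of the isotropic subgroups $\Psi\cap\Lambda_1$ and $\Psi\cap\Lambda_2$. They
are then complementary and dual to one another, so $G\cong Y\times Y$.
\end{proof}

\begin{remark}
Nonstandard module categories do occur. For odd $N\ge3$, the near-group
categories for $(\Z/N)^2$ constructed in \cite{GSY} are Morita equivalent to
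$\mathcal H\boxtimes\Vect_{\Z/N}$, where $\mathcal H$ is a Haagerup--Izumi
category containing a division algebra $1+\rho$. If $\mathcal H$ is unitary,
as it is for the Haagerup subfactor, the dual of $\mathcal H$ with respect to
this algebra has no nontrivial invertible objects \cite{GSY}. The near-group
category then has a Morita dual with only $N$ invertible objects, whereas each
$\C_{aa}$ has $N^2$.
\end{remark}

\begin{remark}\label{exceptions}
For the three excluded orders, the proof shows that any further module
category comes from a division algebra in some $\C_{aa}$ of dimension
$4+2\sqrt3$ if $n=12$, of dimension $9+6\sqrt2$ if $n=32$, and of dimension
$13+3\sqrt{17}$ if $n=64$.
\end{remark}

\section{Morita duals and subfactors in the cyclic case}

\begin{theorem}
Let $\C$ be a near-group category of type $\Z/n+n$.
\begin{enumerate}
\item[(a)] Every fusion category Morita equivalent to $\C$ is the category of
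bimodules over the group algebra of a subgroup. If the subgroup has order $h$
and $e=\gcd(h,n/h)$, this category has invertible objects
$\Z/h\times\Z/(n/h)$ and $e^2$ other simple objects, each of dimension $d/e$.
\item[(b)] The center of $\C$ has exactly $\tau(n)$ Lagrangian algebras up to
isomorphism.
\item[(c)] Up to isomorphism $\C$ has exactly $2\tau(n)$ division algebras.
For each subgroup $H$ there is one on $\sum_{g\in H}g$ and one on
$\sum_{g\in H}g+|H|\rho$.
\end{enumerate}
In particular, an irreducible subfactor with even part $\C$ has index $h(1+d)$
for a divisor $h$ of $n$.
\end{theorem}

\begin{proof}
The group algebra $a$ of the subgroup of order $h$ has $\Lambda_a=\Lambda(h)$
in the notation of \eqref{lagrangians}. We have
$|\Lambda(h)\cap\Lambda(n/h)|=e^2$, so (a) follows from Theorem \ref{cyclic}
and \eqref{dimx}. Part (b) follows because Lagrangian algebras in the center
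correspond bijectively to indecomposable module categories
\cite[Proposition 4.8]{DMNO}.

By Theorem \ref{cyclic}, every division algebra is $y\bar y$ for a simple
object $y$ of one of the categories $\C_{0a}$. The group $G_a$ acts
transitively on the right of $\Irr\cP_{0a}$ and of $\Irr\X_{0a}$, and this
action does not change the algebra $y\bar y$. So each $h$ contributes two
algebras. For $y\in\cP_{0a}$ we get $a$ itself. The category $\X_{0a}$ has $h$
simple objects. Each of them has a stabilizer $H\le G$ of order $n/h$ and
squared dimension $d^2/h=|H|(1+d)$. This proves (c). The Q-system of a
subfactor generates its even part, so it must be an algebra of the second
kind.
\end{proof}

\begin{thebibliography}{GMPPS}

\bibitem[BSW]{BSW} R. Brauer, M. Suzuki and G. E. Wall, \emph{A
characterization of the one-dimensional unimodular projective groups over
finite fields}, Illinois J. Math. 2 (1958).

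\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik,
\emph{The Witt group of non-degenerate braided fusion categories}, J. Reine
Angew. Math. 677 (2013).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion
categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[EG]{EG} D. E. Evans and T. Gannon, \emph{Near-group fusion categories
and their doubles}, Adv. Math. 255 (2014).

\bibitem[GSY]{GSY} T. Gannon, A. Schopieray and H. Yadav, \emph{On
Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem[GIS]{GIS} P. Grossman, M. Izumi and N. Snyder, \emph{The
Asaeda--Haagerup fusion categories}, J. Reine Angew. Math. 743 (2018).

\bibitem[GMPPS]{GMPPS} Grossman, Morrison, Penneys, Peters and Snyder,
\emph{The Extended Haagerup fusion categories}, Ann. Sci. \'Ec. Norm.
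Sup\'er. 56 (2023).

\bibitem[GS1]{GS1} P. Grossman and N. Snyder, \emph{Quantum subgroups of the
Haagerup fusion categories}, Comm. Math. Phys. 311 (2012).

\bibitem[GS2]{GS2} P. Grossman and N. Snyder, \emph{The Brauer--Picard group
of the Asaeda--Haagerup fusion categories}, Trans. Amer. Math. Soc. 368
(2016).

\bibitem[HR]{HR} S. Hannah and A. Ros Camacho, with an appendix with D. Young,
\emph{Reconstructing algebra objects from NIM-reps in pointed, near-group and
quantum group-like fusion categories}, arXiv:2312.13796.

\bibitem[I1]{I1} M. Izumi, \emph{The structure of sectors associated with
Longo--Rehren inclusions. II. Examples}, Rev. Math. Phys. 13 (2001).

\bibitem[I2]{I2} M. Izumi, \emph{A Cuntz algebra approach to the
classification of near-group categories}, Proc. Centre Math. Appl. Austral.
Nat. Univ. 46 (2017).

\bibitem[MN]{MN} G. Mason and S.-H. Ng, \emph{Group cohomology and gauge
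equivalence of some twisted quantum doubles}, Trans. Amer. Math. Soc. 353
(2001).

\bibitem[MM]{MM} E. Meir and E. Musicantov, \emph{Module categories over
graded fusion categories}, J. Pure Appl. Algebra 216 (2012).

\bibitem[O1]{O1} V. Ostrik, \emph{Module categories, weak Hopf algebras and
modular invariants}, Transform. Groups 8 (2003).

\bibitem[O2]{O2} V. Ostrik, \emph{Module categories over the Drinfeld double
of a finite group}, Int. Math. Res. Not. (2003).

\bibitem[RW]{RW} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and
finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[SWY]{SWY} A. Schopieray, Y. Wang and Z. Yu, \emph{Stretched
near-groups}, arXiv:2611.11240.

\end{thebibliography}

\end{document}
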